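\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,dsfont,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hd}{\mathsf{d}}
\newcommand{\one}{\mathds{1}}
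\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\He}{He}

\begin{document}

\title[Critical multitype branching: strong approximation]{Critical multitype branching: strong approximation with optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how closely a critical $d$-type Galton--Watson process, conditioned to survive forever, can be coupled with the squared Bessel process that is its scaling limit. For $2<p<4$, an almost sure error $o(n^{2/p})$ is attainable if and only if the offspring numbers $N$ have finite $p$-th moments. Near the fourth moment the behaviour changes abruptly. If $N^4/\log^2(2+N)$ is integrable, then the population size, weighted by the right Perron--Frobenius eigenvector, can be approximated within $O(\log\log n)$. If not, no coupling achieves even $O(\sqrt{n\log n})$. The order $\log\log n$ is optimal unless $d$ explicit constants vanish, in which case the error can be kept bounded.
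\end{abstract}

\maketitle

\section{Introduction}

A critical branching process dies out, but when conditioned to survive it grows linearly and remains random on that scale. For a single type, the limiting diffusion goes back to Lamperti and Ney \cite{LN}. For finitely many types, the limit at a fixed time is classical \cite{JS}, and Baake, Cordero, Mellis and Wachtel \cite[Thm.~3.1]{BCMW} found the limit of the whole trajectory. Assuming finite third moments, they showed that the rescaled $h$-transformed process converges in distribution to a four-dimensional squared Bessel process times the left Perron--Frobenius eigenvector. There are related limit theorems for processes with immigration \cite{DP} and for general type spaces \cite{CKM,HP}. These results do not quantify the distance between trajectories.

For random walks, that distance is described by the theorems of Koml\'os, Major and Tusn\'ady \cite{KMT,Major}. The error after $n$ steps is $o(n^{1/p})$ under a moment of order $p>2$ and $O(\log n)$ under an exponential moment, and only Gaussian walks do better than $\log n$. Our aim is to find the corresponding rates for the conditioned branching process. To our knowledge, they were not known even for a single type.

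The answer differs from the one for random walks. For $2<p<4$, the rate is $o(n^{2/p})$, the size of the largest family. Just below the fourth moment, the error for the weighted population size drops from more than $\sqrt{n\log n}$ to $\log\log n$, and no rate in between occurs. We identify the exact moment condition for this drop, and the exceptional offspring distributions for which the error is bounded.

Informally, the reason is as follows. A generation of size $n$ fluctuates by about $\sqrt n$, and families below that size are hidden by the fluctuation. What still distinguishes the process from its limit is a skewness of order $n^{-1/2}$ per generation, whose squares only just fail to be summable. It therefore suffices to remove the skewness on time scales up to a power of $\log n$, and a dyadic construction over these scales costs $\log\log n$.

Section~\ref{sec:pre} introduces the process, the change of measure and a criterion for eventual agreement with the limit. In Section~\ref{sec:main}, we state the theorem and deal with polynomial rates and the necessity of the moment conditions. We then prove a local limit theorem for blocks of generations (Section~\ref{sec:llt}). It yields both the couplings with small error (Section~\ref{sec:up}) and the matching lower bound (Section~\ref{sec:low}).

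\section{Preliminaries}\label{sec:pre}

\subsection{The process and its limit}
Our notation is close to that of \cite{BCMW}. An individual of type $i\in[d]=\{1,\dots,d\}$ has offspring vector $\bN_i$, and $\PP_{\bz}$ is the law of the Galton--Watson process $(\bZ(n))_{n\ge0}$ started from $\bz\ne\boldsymbol0$. Populations are row vectors, and $\bar F(y)=\max_i\PP(|\bN_i|>y)$.

Throughout, the $\bN_i$ have finite second moments, and the mean matrix $\bM$ is primitive with Perron--Frobenius eigenvalue $1$. Its right and left eigenvectors $\bu,\bv>0$ satisfy $\ip{\boldsymbol1}{\bv}=\ip\bu\bv=1$. With $\Pi=(u_iv_j)_{i,j}$, there is $\rho\in(0,1)$ such that $\|\bM^n-\Pi\|\le C\rho^n$. Put
\[
\zeta_i=\ip\bu{\bN_i}-u_i,\qquad s_i=\EE[\zeta_i^2],\qquad \sigma^2=\ip\bv\bs .
\]
We assume $\sigma^2>0$, which only excludes the case where everybody has exactly one child. By \cite{JS},
\begin{equation}\label{kolm}
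n\,\PP_{\bz}(\bZ(n)\ne\boldsymbol0)\longrightarrow 2\ip\bu\bz/\sigma^2 .
\end{equation}
We describe the population by
\[
H(n)=\ip\bu{\bZ(n)},\qquad \bZ^\perp(n)=\bZ(n)-H(n)\bv,\qquad \omega(n)=|\bZ^\perp(n)|/\sqrt{H(n)}.
\]
In terms of the innovations $\eta_k=\bZ(k)-\bZ(k-1)\bM$,
\begin{equation}\label{perp}
\bZ^\perp(n)=\bz(\bM^n-\Pi)+\sum_{k=1}^n\eta_k(\bM^{n-k}-\Pi).
\end{equation}

The limit process is $B=\sigma^2|\beta|^2/4$, where $\beta$ is a standard Brownian motion in $\RR^4$, started at $0$ unless stated otherwise. It solves $\mathrm dB=\sigma^2\mathrm dt+\sigma\sqrt B\,\mathrm dW$ for a real Brownian motion $W$, and this equation has a unique strong solution \cite[Chap.~XI]{RY}. By the Dvoretzky--Erd\H os test, the law of the iterated logarithm and the Borel--Cantelli lemma, almost surely for large $n$,
\begin{equation}\label{bes}
\frac n{\log^2n}\le B(n)\le Cn\log\log n,\qquad
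\sup_{n\le t\le n+1}\big|\sqrt{B(t)}-\sqrt{B(n)}\big|\le C\sqrt{\log n}.
\end{equation}

Replacing $(\bu,\bv)$ by $(\bu/\sigma^2,\sigma^2\bv)$ divides $H$ and $B$ by $\sigma^2$ and turns $\sigma$ into $1$. We never use $\ip{\boldsymbol1}\bv=1$, so \emph{in all proofs and auxiliary results we take $\sigma=1$}. Constants $c,C>0$ may change from line to line.

We will often use Freedman's inequality \cite{Fr}. If the martingale differences $D_k$ have conditional variances with sum at most $\Sigma$, then
\begin{equation}\label{fr}
\PP\Big(\max_m\Big|\sum_{k\le m}D_k\Big|\ge a,\ \max_k|D_k|\le y\Big)
\le2\min\Big\{e^{-\frac{a^2}{2(\Sigma+ay)}},\Big(\frac{e\Sigma}{ay}\Big)^{a/y}\Big\}.
\end{equation}
This is the supermartingale form of the inequality, applied to $\min(\pm D_k,y)$.

\subsection{The measure $\hP$}
As in \cite{BCMW}, $\hP_{\bz}$ has density $H(n)/H(0)$ with respect to $\PP_{\bz}$ on the first $n$ generations. It is the law of a Markov chain, one step of which may be generated as follows. Give every individual an ordinary offspring vector. Then choose one individual, with probability proportional to $u_i$ if its type is $i$, and replace its offspring by a copy of $\bN_i$ biased by $\ip\bu{\bN_i}/u_i$. Accordingly,
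\[
\eta_k=S_k+\Xi_k ,
\]
where $S_k$ is the sum of the centred ordinary offspring vectors and $\Xi_k$ is the effect of the replacement. Let $\cF_k$ contain everything constructed up to time $k$, including auxiliary variables. If the $\bN_i$ have $p$-th moments, then, given $\cF_{k-1}$, $|\Xi_k|$ is stochastically dominated by a fixed variable with a finite moment of order $p-1$. With $\Sigma_k=\ip{\bZ(k-1)}\bs=H(k-1)+\ip{\bZ^\perp(k-1)}\bs$, we have
\begin{equation}\label{mom}
\hE[\ip\bu{S_k}^2\mid\cF_{k-1}]=\Sigma_k,\qquad \hE[\ip\bu{\Xi_k}\mid\cF_{k-1}]=\Sigma_k/H(k-1).
\end{equation}

\begin{lemma}\label{lem:apriori}
The following hold under $\hP_{\bz}$.
\begin{enumerate}
\item[(a)] $\hE[H(n)]\le Cn$, $\hE[1/H(n)]\le C/n$ and $\hE[\omega(n)^2]\le C$ for $n\ge1$.
\item[(b)] Almost surely, $n/\log^2n\le H(n)\le n\log^2n$ for large $n$.
\item[(c)] If $2\le p<4$ and the $p$-th moments are finite, then $|S_n|+|\Xi_n|+|\bZ^\perp(n)|=o(n^{2/p})$ almost surely.
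\end{enumerate}
\end{lemma}
\begin{proof}
Under $\PP_{\bz}$, the $\eta_k$ are martingale differences with $\EE|\eta_k|^2\le CH(0)$. Hence $\EE[H(n)^2]\le Cn$ and, by \eqref{perp}, $\EE|\bZ^\perp(n)|^2\le C$. Together with \eqref{kolm}, this is (a). Under $\hP$, $H$ is a submartingale and $1/H$ a supermartingale. By Doob's inequalities, the bounds in (b) fail somewhere in $[2^j,2^{j+1}]$ with probability $O(j^{-2})$, which proves (b).

For (c), fix $\delta>0$ and apply \eqref{fr} to the coordinates of $S_n$, with $a/y$ a large constant. On $\{H(n-1)\le n\log^2n\}$, this gives
\[
\hP(|S_n|>\delta n^{2/p}\mid\cF_{n-1})\le CH(n-1)\bar F(cn^{2/p})+Cn^{-2}.
\]
The right-hand sides have summable expectations. Also $\sum_n\hP(|\Xi_n|>\delta n^{2/p})<\infty$, since $p-1\ge p/2$. Now use Borel--Cantelli and \eqref{perp}.
\end{proof}

\subsection{A coupling criterion}
For finite measures, let $\hd^2(\mu,\nu)=\int(\sqrt{\mathrm d\mu}-\sqrt{\mathrm d\nu})^2$. The Hellinger distance $\hd$ is a metric and does not increase under measurable maps. The next lemma combines the Kakutani-type criterion of Kabanov, Liptser and Shiryaev \cite{KLS} with Goldstein's theorem \cite{Go}. The latter says that two real random sequences can be coupled so as to agree eventually if the total variation distance between their laws after time $m$ tends to $0$ as $m\to\infty$.

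\begin{lemma}\label{lem:couple}
Let $n_0<n_1<\cdots$ be positive integers, $L_b=n_{b+1}-n_b$, and $(\cG_b)$ a filtration. Let $(X_n)_{n\ge n_0}$ be real random variables, with $X_n$ being $\cG_b$-measurable for $n\le n_b$. Let $\mu_b$ be the conditional law of $(X_{n_b+k})_{1\le k\le L_b}$ given $\cG_b$, and $\nu_b$ the law of $(B(k))_{1\le k\le L_b}$ for $B(0)=|X_{n_b}|$. If $\sum_b\hd^2(\mu_b,\nu_b)<\infty$ almost surely, then an extension of the probability space carries a copy of $B$, started at $0$, such that almost surely $B(n)=X_n$ for all large $n$.
\end{lemma}
\begin{proof}
Let $\ell_b$ be the $\mu_b$-density of the absolutely continuous part of $\nu_b$, evaluated at the $b$-th block of $X$. Then
\[
\EE[\sqrt{\ell_b}-1\mid\cG_b]=-\tfrac12\hd^2(\mu_b,\nu_b),\qquad \EE[(\sqrt{\ell_b}-1)^2\mid\cG_b]\le\hd^2(\mu_b,\nu_b).
\]
So $\sum(\sqrt{\ell_b}-1)$ and $\sum(\sqrt{\ell_b}-1)^2$ converge almost surely. Hence the products $\Lambda_{j,m}=\prod_{j\le b<m}\ell_b$ satisfy $\delta_j:=\EE[\sup_m(1-\Lambda_{j,m})^+]\to0$.

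Let $Q_j$ be the law of the sequence that starts from $X_{n_j}$ at time $n_j$ and continues with the kernels $\nu_b$. If $A$ depends on the coordinates in $[n_j,n_m]$, successive conditioning gives $\EE[\Lambda_{j,m}\one_A(X)]\le Q_j(A)$, so $\PP(X\in A)\le Q_j(A)+\delta_j$. Thus the law of $(X_n)_{n\ge n_j}$ is within $\delta_j$ of $Q_j$ in total variation. The laws after time $m$ of two Brownian motions, with any starting times and distributions, merge in total variation as $m\to\infty$. The same therefore holds for $Q_j$ and $B$, and hence for $X$ and $B$. Goldstein's theorem provides a coupling, and we sample $B$ from its conditional law given $X$.
\end{proof}

\section{A strong approximation theorem}\label{sec:main}

By a \emph{coupling} we mean a joint realisation of $B$ and of $\bZ$ under $\hP_{\bz}$. The threshold in our theorem is the condition
\begin{equation}\label{M}
\EE\Big[\frac{|\bN_i|^4}{\log^2(2+|\bN_i|)}\Big]<\infty\quad\text{for all }i\in[d].\tag{M}
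\end{equation}
Under \eqref{M}, the third moments of the increments of $H$ and $B$ are compared by
\[
\kappa_0=\sum_iv_i\EE[\zeta_i^3]-\tfrac32\sigma^4,\qquad
\kappa_l=\sum_iv_i\EE\big[\zeta_i\ip{\bN_i}{\bM^{l-1}\bs}\big]-\sigma^4\quad(l\ge1).
\]
For $l\ge1$, $\kappa_l$ is a fixed linear function of $\bM^{l-1}(\bs-\sigma^2\bu)$, and $\bs-\sigma^2\bu$ lies in the $\bM$-invariant hyperplane orthogonal to $\bv$. Hence $|\kappa_l|\le C\rho^l$, and by Cayley--Hamilton all $\kappa_l$ vanish if $\kappa_0,\dots,\kappa_{d-1}$ do. The reduction to $\sigma=1$ divides each $\kappa_l$ by $\sigma^4$.

\begin{theorem}\label{thm}
Let $\bz\ne\boldsymbol0$. All asymptotic relations below hold almost surely.
\begin{enumerate}
\item[(a)] Let $2<p<4$. If $\EE|\bN_i|^p<\infty$ for all $i$, there is a coupling with
\[
\sup_{t\le n}|\bZ(\lfloor t\rfloor)-B(t)\bv|=o(n^{2/p}).
\]
Otherwise, every coupling has $\limsup_n|H(n)-B(n)|/n^{2/p}=\infty$.
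\item[(b)] If \eqref{M} holds, there are a constant $C$ and a coupling with
\begin{gather*}
\limsup_{n\to\infty}\frac{|H(n)-B(n)|}{\log\log n}\le C,\\
\sup_{t\le n}|\bZ(\lfloor t\rfloor)-B(t)\bv|=O\big(\sqrt{n\log n\log\log n}\big).
\end{gather*}
Otherwise, every coupling has $\limsup_n|H(n)-B(n)|/\sqrt{n\log n}=\infty$.
\item[(c)] Assume \eqref{M}. If $\kappa_0=\dots=\kappa_{d-1}=0$, there is a coupling with $H(n)-B(n)=O(1)$. Otherwise, there is $c>0$ such that every coupling has
\[
\limsup_{n\to\infty}\frac{|H(n)-B(n)|}{\log\log n}\ge c .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Since $B(n\,\cdot)/n$ has the law of $B$, part (a) gives \cite[Thm.~3.1]{BCMW} under any moment of order $p>2$, with the uniform rate $o(n^{2/p-1})$. Under the third moments assumed there, the rate is $o(n^{-1/3})$. (The constant $Q[\bu]$ of \cite{BCMW} equals $\sigma^2/2$, and the limit there is normalised as $|\beta|^2/2$, see \cite[Prop.~3.4]{BCMW}.) Almost sure statements transfer as well; for example, $\limsup H(n)/(n\log\log n)=\sigma^2/2$.

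The closest strong approximations we know concern other processes. Cs\'aki, F\"oldes and R\'ev\'esz \cite{CFR} embed a nearest-neighbour walk in a Bessel process. Konakov, Kucher and Mammen \cite{KKM} compare transition densities to make a Markov chain and a diffusion coincide on a coarse grid with high probability.
\end{remark}

\begin{remark}
For $d=1$, we have $\kappa_0=\EE[(N-1)^3]-\frac32\sigma^4$. So the error is bounded for geometric offspring, and of exact order $\log\log n$ for Poisson offspring and binary splitting. We do not determine the best constant in front of $\log\log n$.

The second rate in (b) is also optimal, because no function that is constant between integers follows $B$ more closely. Indeed, $B\ge cn\log\log n$ on infinitely many intervals $[n,n+\sqrt n]$. For large $n$, each such interval contains some $[k,k+\frac12]$, with $k$ an integer, over which $W$ increases by $c\sqrt{\log n}$. Since $2\sqrt B/\sigma-W$ is increasing, $B$ increases there by $c\sqrt{n\log n\log\log n}$.
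\end{remark}

The proof of the theorem is completed in Section~\ref{sec:low}. Before starting on it, we deduce a quantitative form of \cite[Prop.~3.3]{BCMW}.

\begin{proposition}
Let the law of $B^{(n)}$ have density $\sigma^2n/(2B(n))$ with respect to that of $B$. Under \eqref{M}, one can couple $B^{(n)}$ with $\bZ$ under $\PP_{\bz}(\,\cdot\mid\bZ(n)\ne\boldsymbol0)$ so that $\max_{k\le n}|H(k)-B^{(n)}(k)|\le C\log\log n$ with probability tending to $1$.
\end{proposition}
\begin{proof}
Take the coupling from Theorem~\ref{thm}(b). Reweighting it by the density $D_n=H(0)/(H(n)\PP_{\bz}(\bZ(n)\ne\boldsymbol0))$ gives $\bZ$ the conditioned law up to time $n$. Reweighting by $D_n'=n/(2B(n))$ turns $B$ into $B^{(n)}$. By \eqref{kolm}, $D_n/D_n'\to1$ almost surely, and the law of $D_n'$ does not depend on $n$. Hence $\EE|D_n-D_n'|=2\EE(D_n'-D_n)^+\to0$, and the asserted bound holds with probability tending to $1$ under both reweighted measures. A maximal coupling of these two measures finishes the proof.
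\end{proof}

\subsection{Polynomial rates}

\begin{proposition}[Polynomial rates]\label{prop:poly}
If $2<p<4$ and the $p$-th moments are finite, there is a coupling with $H(n)-B(n)=o(n^{2/p})$ almost surely.
\end{proposition}

We first treat a single generation. By the conditional quantile transform, construct standard normal variables $G_k$, independent of $\cF_{k-1}$, such that $\ip\bu{S_k}$ and $\sqrt{\Sigma_k}G_k$ realise the quadratic Wasserstein distance $\mathcal W_2$ between their conditional laws. Interpolating with independent Brownian bridges gives a Brownian motion $W$ with $W(k)-W(k-1)=G_k$.

\begin{lemma}\label{lem:rio}
Under the assumptions of Proposition~\ref{prop:poly},
\[
\hE\big[(\ip\bu{S_k}-\sqrt{\Sigma_k}G_k)^2\mid\cF_{k-1}\big]\le CH(k-1)^{2-p/2}.
\]
\end{lemma}
\begin{proof}
For independent centred $\xi_j$ with total variance $\Sigma$, Rio \cite{Rio} proved that
\[
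\mathcal W_2^2\Big(\sum\xi_j,\mathcal N(0,\Sigma)\Big)\le C\Sigma^{-1}\sum\EE\xi_j^4 .
\]
We claim that the left-hand side is also at most $Cq$, where $q=\Sigma^{1-p/2}\sum\EE|\xi_j|^p$. This is trivial if $q\ge\Sigma/4$. Otherwise, truncate the $\xi_j$ at $\sqrt\Sigma$ and recentre. This changes the sum in $L^2$, and hence its standard deviation, by at most $\sqrt q$. For the truncated variables, Rio's bound is at most $Cq$. The claim follows, and it gives the lemma because $\Sigma_k\asymp H(k-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Put $\gamma=2/p$. Since $2\gamma-1<2-p/2<\gamma$, we may fix $\alpha\in(2-p/2,\gamma)$, and then $\alpha>2\gamma-1$. Let $n_0=2$, $L_b=\lceil n_b^\gamma\rceil$ and $n_{b+1}=n_b+L_b$. On $[n_b,n_{b+1}]$, let $Y_b$ solve $\mathrm dY_b=\mathrm dt+\sqrt{Y_b}\,\mathrm dW$ with $Y_b(n_b)=H(n_b)$. We first show that almost surely
\begin{equation}\label{block}
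\max_{n_b\le k\le n_{b+1}}|H(k)-Y_b(k)|=o(n_b^\gamma),\qquad
\sum_{b\ge1}\frac{(H(n_b)-Y_{b-1}(n_b))^2}{L_bH(n_b)}<\infty .
\end{equation}

The process $2\sqrt{Y_b}$ is distributed as the modulus of a Brownian motion in $\RR^4$. By Gaussian tail bounds and Lemma~\ref{lem:apriori}(b), for large $b$ we have $Y_b\le4H(n_b)$ and $|Y_b(k)-Y_b(k-1)|\le C\sqrt k\log^2k$ throughout the block. For $n_b<k\le n_{b+1}$, put $\Xi_k'=\ip\bu{\Xi_k}\one_{\{|\Xi_k|\le k^\gamma\}}$ and
\[
r_k=\hE[\Xi_k'\mid\cF_{k-1}]-1,\qquad
D_k=\ip\bu{S_k}-\int_{k-1}^k\sqrt{Y_b}\,\mathrm dW+\Xi_k'-1-r_k .
\]
The $D_k$ are martingale differences. By Lemma~\ref{lem:apriori}(c), $D_k=o(k^\gamma)$, and $D_k+r_k$ is the $k$-th increment of $H-Y_b$ for large $k$. Let $A_k\in\cF_{k-1}$ be the event that
\[
\frac k{\log^3k}\le H(k-1)\le k\log^3k,\quad |\bZ^\perp(k-1)|\le k^\gamma,\quad |H(k-1)-Y_b(k-1)|\le k^\gamma .
\]
On $A_k$, we have $(\sqrt{\Sigma_k}-\sqrt{Y_b(k-1)})^2\le Ck^{2\gamma-1}\log^3k$. The stochastic integral differs from $\sqrt{Y_b(k-1)}G_k$ by at most $1$ in conditional $L^2$. The conditional second moment of $\Xi_k'$ is at most $Ck^{\gamma(3-p)^+}\le Ck^\alpha$, and the truncation changes the mean by $O(k^{2\gamma-2})$. With Lemma~\ref{lem:rio} and \eqref{mom}, we obtain
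\[
\hE[D_k^2\one_{A_k}\mid\cF_{k-1}]\le Ck^\alpha,\qquad |r_k|\one_{A_k}\le Ck^{\gamma-1}\log^3k .
\]
In particular, the sum of $|r_k|\one_{A_k}$ over block $b$ is at most $Cn_b^\alpha$.

Let $M_b$ be the largest absolute partial sum of the $D_k\one_{A_k}$ in block $b$. Apply \eqref{fr} with $\Sigma=Cn_b^{\alpha+\gamma}$, $a=\delta n_b^\gamma$ and $a/y$ a large constant. Since $\alpha<\gamma$, the bounds are summable, so $M_b=o(n_b^\gamma)$. By induction on $k$, all $A_k$ in all sufficiently late blocks occur, and there $|H(k)-Y_b(k)|\le M_b+Cn_b^\alpha$. This proves the first part of \eqref{block}. The second follows from $\hE[M_b^2]\le Cn_b^{\alpha+\gamma}$, Lemma~\ref{lem:apriori}(b) and
\[
\sum_bn_b^{\alpha-1}\log^2n_b\le C\sum_nn^{\alpha-\gamma-1}\log^2n<\infty .
\]

It remains to join the pieces. We use a Cameron--Martin shift, as in the method of asymptotic coupling \cite{Ha}. Fix a unit vector $e\in\RR^4$. Using extra randomness, write $2\sqrt{Y_b(n_b+t)}=|\beta_b(t)|$, where, given the past $\cG_b$ up to time $n_b$, $\beta_b$ is a Brownian motion started at $2\sqrt{H(n_b)}e$. For $b\ge1$ and $0\le t\le L_b$, set
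\[
\delta_b=2\sqrt{Y_{b-1}(n_b)}-2\sqrt{H(n_b)},\qquad X_{n_b+t}=\tfrac14\big|\beta_b(t)+(1-t/L_b)\delta_be\big|^2 .
\]
The definitions agree at the block boundaries. Inside the modulus stands a Brownian motion started at $2\sqrt{X_{n_b}}e$ with drift $-\delta_be/L_b$. Hence $\hd^2(\mu_b,\nu_b)\le\delta_b^2/(4L_b)$. Since $|\delta_b|\le2|H(n_b)-Y_{b-1}(n_b)|/\sqrt{H(n_b)}$, this is summable by \eqref{block}. Moreover, $|X-Y_b|\le|\delta_b|\sqrt{Y_b}+\delta_b^2/4=o(n_b^\gamma)$ on block $b$. Lemma~\ref{lem:couple} completes the proof.
\end{proof}

At $p=2$ we claim no rate, but the usual martingale argument still gives convergence.

\begin{proposition}[Finite variance]
With second moments only, $\bZ(\lfloor n\,\cdot\rfloor)/n$ converges under $\hP_{\bz}$ to $B\bv$, in distribution on Skorokhod space.
\end{proposition}
\begin{proof}
The difference $H(k)-H(k-1)-1-\sqrt{H(k-1)}G_k$ is the sum of
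\[
\ip\bu{S_k}-\sqrt{H(k-1)}G_k,\qquad \ip\bu{\Xi_k}-\frac{\Sigma_k}{H(k-1)},\qquad \frac{\Sigma_k}{H(k-1)}-1 .
\]
The first terms are martingale differences with variance $o(k)$, by Lemma~\ref{lem:apriori}(a) and the central limit theorem in $\mathcal W_2$, applied to each type. The second are uniformly integrable martingale differences. The third are $O(k^{-1/2})$ in $L^1$. Hence, uniformly in $m\le nT$,
\[
H(m)=m+\sum_{k\le m}\sqrt{H(k-1)}\,G_k+o_{\hP}(n).
\]
The limiting equation has a continuous coefficient and a unique global solution, so the stability theorem for stochastic equations \cite[Thm.~5.4]{KP} gives $H(\lfloor n\,\cdot\rfloor)/n\Rightarrow B$. Finally, $\bZ^\perp(n)=o(n)$ by Lemma~\ref{lem:apriori}(c).
\end{proof}

\subsection{Necessity of the moment conditions}
As for random walks \cite{Br}, a single large jump defeats every coupling.

\begin{proposition}[Large families]\label{prop:nec}
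Let $K_n=n^{2/p}$ with $2<p<4$, or $K_n=\sqrt{n\log n}$. Suppose that, for some coupling, $H(n)-B(n)=O(K_n)$ with positive probability. Then the $p$-th moments are finite in the first case, and \eqref{M} holds in the second.
\end{proposition}
\begin{proof}
Let $\Omega_0$ be an event of positive probability on which $|H(n)-B(n)|\le CK_n$ for all $n\ge2$. Put $J_n=\{\min_iZ_i(n)\ge n/A,\ H(n)\le An\}$. The law of $B(n)/n$ is fixed, and $K_n+|\bZ^\perp(n)|=o(n)$. So we can choose $A$ with $\PP(\Omega_0\cap J_n)\ge\frac34\PP(\Omega_0)$ for large $n$. By \eqref{bes}, there is $A'$ such that, with $y_n=A'K_n$, only finitely many of the events $J_n\cap\{H(n+1)-H(n)>y_n\}$ occur on $\Omega_0$.

A positive increment of $H$ is at least as likely under $\hP$ as under $\PP$. Under $\PP$ and on $J_n$, the increment is a sum of independent copies of the $\zeta_i$ with total variance $O(n)=o(y_n^2)$. Consider the disjoint events that a given summand exceeds $2y_n$, no other does, and the others sum to at least $-y_n$. Chebyshev's inequality shows that, on $J_n$ and for large $n$,
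\[
\hP\big(H(n+1)-H(n)>y_n\mid\bZ(n)\big)\ge\tfrac12\sum_iZ_i(n)\PP(\zeta_i>2y_n)\ge cn\bar F(CK_n).
\]
By the conditional Borel--Cantelli lemma in the filtration of $\bZ$, the series $\sum_nn\bar F(CK_n)\one_{J_n}$ converges on $\Omega_0$. Integrate it over a subset of $\Omega_0$ of probability at least $\frac12\PP(\Omega_0)$ on which it is bounded. This gives $\sum_nn\bar F(CK_n)<\infty$, which is the asserted moment condition.
\end{proof}

\section{A local limit theorem for blocks of generations}\label{sec:llt}

In this section, the moments of order $7/2$ are finite. Since $H$ is discrete, we first smooth it. Choose a type $i_0$ with $s_{i_0}>0$. For two finite family trees $\mathsf t,\mathsf t'$ with root type $i_0$, let $h_l$ be the $\bu$-weight of generation $l+1$ in $\mathsf t'$ minus that in $\mathsf t$. As extinction is certain, we can fix such trees, both of positive probability, with $h_0>0$. Let $U_0,U_1,\dots$ be independent of each other and of $\bZ$, each a sum of six independent uniform variables on $[-h_0/2,h_0/2]$. From now on,
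\[
X_k=H(k)+U_k .
\]

We condition on $U_0$, start from a large population $\bz$, and write
\[
x=\ip\bu\bz,\qquad \eps=x^{-1/2},\qquad \omega=\eps|\bz-x\bv|,\qquad R=4\sqrt{\log x}.
\]
Call $(\bz,L)$ \emph{admissible} if $x$ exceeds a large constant, $\omega\le\log x$ and $1\le L\le(\log x)^{3/4}$. All estimates in this section are uniform in admissible pairs and in $U_0$. Note that $(CL)^L=x^{o(1)}$. Let $\mu$ be the law under $\hP_{\bz}$ of
\[
\mathsf g=\eps(X_k-X_{k-1})_{1\le k\le L},
\]
and let $\nu$ be the corresponding law for $B$ started at $X_0$.

Let $\varphi$ be the standard normal density on $\RR^L$ and $\|\cdot\|$ the norm of $L^2(\varphi)$. Put $\He_2(y)=y^2-1$, $\He_3(y)=y^3-3y$ and
\[
\Psi_c(x)=\big(x\bar F(c\sqrt{x\log x})+x^{-5/4}\big)\one_{\{x\ge2\}} .
\]
A finite measure on $\RR^L$ \emph{has the expansion $f$} if it is the sum of a nonnegative measure of mass $O(L\Psi_c(x))$, for a fixed $c>0$, and a measure with density
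\[
\varphi(g)\big(1+\eps f(g)+O(x^{-2/3})\big)\one_{\{|g|\le R\}} .
\]
Every $f$ that occurs will be bounded by $x^{o(1)}$ on this ball. Since $\int_{|g|>R-2}\varphi\le x^{-3}$, the radius can be lowered to $R-1$. If $\pi_1,\pi_2$ have expansions $f_1,f_2$, with either radius, then
\begin{equation}\label{hell}
\hd^2(\pi_1,\pi_2)\le Cx^{-1}\|f_1-f_2\|^2+CL\Psi_c(x).
\end{equation}

\begin{proposition}[Block expansion]\label{prop:llt}
The measure $\nu$ has the expansion $f_B$, and $\mu$ has the expansion $f_B+f$, where
\begin{align}
f_B(g)&=\frac14\sum_k\He_3(g_k)+\frac12\sum_{j<k}g_j\He_2(g_k)+\sum_kg_k,\notag\\
f(g)&=\frac{\kappa_0}6\sum_k\He_3(g_k)+\frac12\sum_{j<k}\kappa_{k-j}\,g_j\He_2(g_k)+\frac12\sum_kw_k\He_2(g_k)-U_0g_1,\label{f}
\end{align}
and $w_k=\eps\ip{\bz(\bM^{k-1}-\Pi)}\bs$ satisfies $|w_k|\le C\rho^k\omega$. The statement about $\nu$ holds for every large real $x$.
\end{proposition}

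We use Fourier inversion along a shifted contour, as in Richter's local theorem \cite{Ri}. Under $\PP_{\bz}$, the vector $(H(k)-H(k-1))_{k\le L}$ is a sum of independent vectors $\xi^{(j)}$, one for the family of each ancestor. Put $T=\frac1{100}\sqrt{x\log x}$ and $\cE=\{\max_j|\xi^{(j)}|\le T\}$. For $\lambda\in\mathbb C^L$, with the bilinear dot product and $\lambda_{L+1}=0$, we have
\begin{equation}\label{fact}
\cM(\lambda):=\EE_{\bz}[e^{\lambda\cdot\mathsf g};\cE]=e^{-\eps\lambda_1U_0}\prod_{k=1}^L\EE\big[e^{\eps(\lambda_k-\lambda_{k+1})U_k}\big]\prod_jm_j(\lambda),
\end{equation}
where $m_j(\lambda)=\EE[e^{\eps\lambda\cdot\xi^{(j)}};|\xi^{(j)}|\le T]$. Three estimates are needed.

\begin{lemma}\label{lem:trunc}
We have $\EE|\xi^{(j)}|^{7/2}\le x^{o(1)}$ and $\PP_{\bz}(\cE^c)\le CL\Psi_c(x)$.
\end{lemma}
\begin{proof}
Consider a single family, with weights $H(k)$ and increments $\xi_k$. Minkowski's inequality gives $\EE[H(k)^{7/2}]\le C^{k+1}$. This proves the first claim, and shows that $\max_{k\le L}H(k)>x^{2/3}$ has probability at most $x^{-7/3+o(1)}$. On $\{H(k-1)\le x^{2/3}\}$ and for $a\ge T/(2\sqrt L)\ge c\sqrt x$, inequality \eqref{fr} with $y=a/10$ gives
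\[
\PP(|\xi_k|>a\mid\cF_{k-1})\le CH(k-1)\bar F(ca)+x^{-3}.
\]
If $|\xi|>T$, then either some $|\xi_k|$ exceeds $T/2$, or two of them exceed $T/(2\sqrt L)$. On $\{\max_kH(k)\le x^{2/3}\}$, the first case has probability at most $CL(\bar F(cT)+x^{-3})$. Since $\bar F(c\sqrt x)\le Cx^{-7/4}$, the second has probability at most $CL^2x^{2/3-7/2}$. Now sum over the $O(x)$ ancestors.
\end{proof}

\begin{lemma}\label{lem:lowfreq}
If $|\operatorname{Re}\lambda|\le R$ and $|\operatorname{Im}\lambda|\le x^{1/100}$, then
$\cM(\lambda)=e^{\lambda\cdot\lambda/2}(1+\eps P(\lambda)+O(x^{-2/3}))$, where
\[
P(\lambda)=\Big(\frac{\kappa_0}6+\frac14\Big)\sum_k\lambda_k^3+\frac12\sum_{l<k}(\kappa_{k-l}+1)\lambda_l\lambda_k^2+\frac12\sum_kw_k\lambda_k^2-U_0\lambda_1 .
\]
\end{lemma}
\begin{proof}
For complex $y$, the third-order Taylor remainder of $e^y$ is at most $C|y|^{7/2}e^{|\operatorname{Re}y|}$. Here $e^{\eps RT}=x^{0.04}$ and $|\lambda|^{7/2}\le Cx^{0.035}$. Since $\eps T\ge1$, removing the truncation from the Taylor polynomial costs at most $C(1+|\lambda|)^3\eps^{7/2}\EE|\xi^{(j)}|^{7/2}$. Thus
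\[
m_j(\lambda)=1+\frac{\eps^2}2\EE(\lambda\cdot\xi^{(j)})^2+\frac{\eps^3}6\EE(\lambda\cdot\xi^{(j)})^3+O(x^{-1.67}),
\]
and $1+\log m_j(\lambda)$ has the same expansion. The coordinates of $\xi^{(j)}$ are martingale differences, so a mixed moment vanishes unless its largest index is repeated. Using $\bz\bM^k=x\bv+O(\omega\sqrt x)$, we find, for $l<k$,
\begin{align*}
\sum_j\EE[(\xi^{(j)}_k)^2]&=\ip{\bz\bM^{k-1}}\bs=x(1+\eps w_k),\\
\sum_j\EE[(\xi^{(j)}_k)^3]&=\sum_i(\bz\bM^{k-1})_i\EE[\zeta_i^3]=x(\kappa_0+\tfrac32)+O(\omega\sqrt x),\\
\sum_j\EE[\xi^{(j)}_l(\xi^{(j)}_k)^2]&=\sum_i(\bz\bM^{l-1})_i\EE[\zeta_i\ip{\bN_i}{\bM^{k-l-1}\bs}]=x(\kappa_{k-l}+1)+O(\omega\sqrt x).
\end{align*}
The product over $k$ in \eqref{fact} is $1+O(\eps^2|\lambda|^2)$, and $|\eps P(\lambda)|^2\le x^{-0.9}$. The lemma follows.
\end{proof}

The next estimate rests on extracting a Bernoulli part, a standard device for local limit theorems \cite{DM}. Here the two outcomes are the subtrees $\mathsf t$ and $\mathsf t'$.

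\begin{lemma}\label{lem:highfreq}
For real $g$ with $|g|\le R$,
\[
\int_{|t|>x^{1/100}}|\cM(g+\ii t)|\,\mathrm dt\le x^{-1}\cM(g).
\]
\end{lemma}
\begin{proof}
Substitute $\theta_k=\eps(t_k-t_{k+1})$, so that $\mathrm dt=x^{L/2}\mathrm d\theta$, and put $\ell_k=\sum_{l=0}^{L-k}h_l\theta_{k+l}$. Fix $k$. Since $\bv\bM^{k-1}=\bv$, some type $i$ has $(\bM^{k-1})_{i,i_0}\ge c$. By the second moment method, the family of an $i$-ancestor has an $i_0$-individual in generation $k-1$ with probability at least $c/L$.

Consider the family trees in which the lexicographically first such individual has subtree $\mathsf t$, and $|\xi|\le x^{1/4}$. By Lemma~\ref{lem:trunc} and Markov's inequality, they still have total probability at least $c/L$. Replacing that subtree by $\mathsf t'$ maps them injectively to a disjoint set of trees. The replacement multiplies probabilities by a fixed constant, changes $\xi$ by a bounded vector, and changes $\eps t\cdot\xi$ by $\ell_k$. On both sets, $|\xi|\le T$ and $e^{\eps g\cdot\xi}\ge\frac12$. Pairing each tree with its image gives
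\[
|m_j(g+\ii t)|\le m_j(g)-cL^{-1}\sin^2(\ell_k/2)
\]
for each of the at least $cx$ ancestors of type $i$. As $m_j(g)\le2$ and $k$ was arbitrary,
\begin{equation}\label{prod}
\prod_j\frac{|m_j(g+\ii t)|}{m_j(g)}\le\exp\Big(-\frac{cx}L\max_k\sin^2\frac{\ell_k}2\Big).
\end{equation}
For each of the six uniform summands of $U_k$, the corresponding ratio in \eqref{fact} is at most
\begin{equation}\label{sinc}
\min\big\{1,\ C(\eps R+|\sin(h_0\theta_k/2)|)/|\theta_k|\big\}.
\end{equation}

Choose $A>1$ with $\sum_{l\ge1}|h_l|A^{-l}\le h_0/2$, and let $\tau_k=A^{L-k}x^{-1/2+1/200}$. If $|t|>x^{1/100}$, then $|\theta_k|>\tau_k$ for some $k$. For the largest such $k$, we have $|\ell_k-h_0\theta_k|\le h_0\tau_k/2$. If $h_0\theta_k$ is further than $h_0\tau_k$ from $2\pi\mathbb Z$, the square root of \eqref{prod} is at most $\exp(-cx^{1/100}/L)$. Otherwise, $h_0\theta_k$ is within $h_0\tau_k$ of a nonzero multiple of $2\pi$, and the fourth power of \eqref{sinc} is at most $x^{-3/2}$. In both cases,
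\[
\frac{|\cM(g+\ii t)|}{\cM(g)}\le x^{-3/2}\prod_{k=1}^L\exp\Big(-\frac{cx}{L^2}\sin^2\frac{\ell_k}2\Big)\min\{1,C\theta_k^{-2}\}.
\]
Integrate over $\theta_1,\theta_2,\dots$ in this order. Since $\ell_k$ involves only $\theta_k,\dots,\theta_L$, each step concerns one factor and contributes at most $CL/\sqrt x$. Including the Jacobian, the result is at most $x^{-3/2}(CL)^L\le x^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:llt}]
The measure $\PP_{\bz}(\mathsf g\in\cdot\,,\cE)$ has the continuous density
\[
p(g)=(2\pi)^{-L}\int e^{-(g+\ii t)\cdot g}\cM(g+\ii t)\,\mathrm dt .
\]
For $\lambda=g+\ii t$, we have $\lambda\cdot\lambda/2-\lambda\cdot g=-(|g|^2+|t|^2)/2$. Lemmas~\ref{lem:lowfreq} and~\ref{lem:highfreq} therefore give, for $|g|\le R$,
\[
p(g)=\varphi(g)\Big(1+\eps\int P(g+\ii t)\varphi(t)\,\mathrm dt+O(x^{-2/3})\Big).
\]
The integral replaces each power of $\lambda_k$ by the Hermite polynomial of that degree in $g_k$. Passing to $\hP$ multiplies by $H(L)/x=1+\eps\sum_k\mathsf g_k+O(1/x)$. This yields the density claimed for $\mu$.

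The remaining mass is $\hP_{\bz}(\cE')$, where $\cE'=\cE^c\cup\{|\mathsf g|>R\}$. Lemma~\ref{lem:lowfreq}, Chernoff's bound and a $\frac12$-net of the unit sphere give $\PP_{\bz}(\cE,|\mathsf g|>R)\le2\cdot5^Le^{-R^2/8}=x^{-2+o(1)}$. The Marcinkiewicz--Zygmund inequality gives $\EE_{\bz}|H(L)-x|^3\le x^{3/2+o(1)}$. With Lemma~\ref{lem:trunc},
\[
\hP_{\bz}(\cE')\le2\PP_{\bz}(\cE')+\EE_{\bz}[H(L)/x;H(L)>2x]\le CL\Psi_c(x).
\]

We turn to $\nu$. The transition density of $B$ over one unit of time is $2\sqrt{y'/y}\,e^{-2(y+y')}I_1(4\sqrt{yy'})$, see \cite[Chap.~XI]{RY}. For $y,y'\asymp x$, the asymptotics of the Bessel function $I_1$ turn this into
\[
(2\pi)^{-1/2}(y')^{1/4}y^{-3/4}e^{-2(\sqrt{y'}-\sqrt y)^2}(1+O(1/x)).
\]
Insert $y=X_0+\sqrt x\sum_{j<k}g_j$ and $y'=y+\sqrt xg_k$, and multiply by $\sqrt x$. For $|g|\le R$, the result is
\[
\frac{e^{-g_k^2/2}}{\sqrt{2\pi}}\Big(1+\frac\eps2\sum_{j<k}g_j\He_2(g_k)+\frac\eps4(g_k^3+g_k)+O(x^{-0.9})\Big),
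\]
and the product over $k$ gives $f_B$. Finally, $B(k)=X_0+\sqrt{X_0}\beta_1(k)+|\beta(k)|^2/4$ with $\beta(0)=0$. So, outside an event of probability $O(x^{-3})$, the scaled increments of $B$ are within distance $1$ of a standard normal vector. Hence $\nu(|g|>R)=O(x^{-3})$.
\end{proof}

\section{Construction of the couplings}\label{sec:up}

\begin{proposition}[Upper bounds]\label{prop:up}
Under \eqref{M}, there is a coupling with $|H(n)-B(n)|\le C\log\log n$ for all large $n$. If all $\kappa_l$ vanish, there is one with $|H(n)-B(n)|\le3h_0$ for all large $n$.
\end{proposition}

We need two lemmas. The first controls the states from which the blocks start.

\begin{lemma}\label{lem:states}
Assume \eqref{M}. There is a constant $A$ such that, $\hP$-almost surely:
\begin{enumerate}
\item[(a)] $\sum_n\max_{|m-n|\le\log^2n}\Psi_c(H(m))<\infty$ for every $c>0$;
\item[(b)] $\omega(n)=O(\sqrt{\log n})$;
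\item[(c)] $\sum_{n\ge3}n^{-1}(\log n)^4\,\one_{\{\omega(n)^2>A\log\log n\}}<\infty$.
\end{enumerate}
Moreover, $\sum_n\Psi_c(B(n))<\infty$ almost surely.
\end{lemma}
\begin{proof}
Condition \eqref{M} says that $\int\Psi_c(x)\,\mathrm dx<\infty$ for every $c$. The densities $4xn^{-2}e^{-2x/n}$ of the $B(n)$ have a bounded sum on $[2,\infty)$, which proves the last assertion. By Lemma~\ref{lem:apriori} with $p=3$,
\begin{equation}\label{slow}
H(m)/H(n)\to1\quad\text{uniformly for }|m-n|\le\log^2n .
\end{equation}
Proposition~\ref{prop:poly} gives a coupling with $H(n)/B(n)\to1$. The maximum in (a) is then eventually at most $2\Psi_{c/2}(B(n))$, and (a) follows.

Write $x=H(k-1)$ and $\bar\eta_k=|\eta_k|/\sqrt x$. For $1\le t\le\log x$,
\begin{equation}\label{tail}
\hP(\bar\eta_k>t\mid\cF_{k-1})\le Ce^{-ct^2}+Cx\bar F(ct\sqrt x)+Cx^{-5/4}.
\end{equation}
To see this, split the summands of each coordinate of $S_k$ at level $x^{2/5}$ and recentre both parts. Apply the first bound in \eqref{fr} to the small parts. The large parts have total variance $O(x^{2/5})$; apply the second bound to them with $y=a/3$. For $\Xi_k$, use its moment of order $5/2$.

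Taking $t$ to be a large multiple of $\sqrt{\log x}$ and using (a), we obtain $\bar\eta_k=O(\sqrt{\log k})$. By \eqref{perp} and \eqref{slow}, for large $n$,
\[
\omega(n)\le1+C\max_{n-\log^2n<k\le n}\bar\eta_k .
\]
This proves (b). For large $A'$, \eqref{tail} also gives $\hP(\bar\eta_k^2>A'\log\log n,\ H(k-1)\ge\sqrt n)\le C(\log n)^{-8}$. A union bound over $k$ and Lemma~\ref{lem:apriori}(b) now give (c).
\end{proof}

For a vector field $V$ on $\RR^L$, put $\cD V(g)=g\cdot V(g)-\operatorname{div}V(g)$. To first order, the map $g\mapsto g-\eps V(g)$ subtracts $\cD V$ from an expansion, and it moves the path by the partial sums of $V$. Coupling polynomial perturbations of normal laws by such maps is an idea of Davie, see \cite{Da,Fl}. The field $V^{(1)}$ below is a linearised form of the dyadic scheme of \cite{KMT}.

\begin{lemma}\label{lem:field}
Let $L\ge2$ be a power of two, and let $f$ be as in \eqref{f} with $\omega^2\le A\log L$. There is a smooth field $V$ such that, with $C$ depending on $A$,
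\[
\sum_{k\le L}V_k=0,\qquad \max_m\Big|\sum_{k\le m}V_k\Big|\le C\log L,\qquad \|f-\cD V\|^2\le\frac{C\log L}L ,
\]
and the first two derivatives of $V$ are bounded by $(L+|g|)^C$.
\end{lemma}
\begin{proof}
For a dyadic interval $I\subset[L]$, let $a_I=|I|^{-1/2}\sum_{k\in I}g_k$, and write $a=a_{[L]}$. If $|I|\ge2$, let $\chi_I$ equal $1$ on the left half $I'$, $-1$ on the right half $I''$ and $0$ elsewhere, and put $d_I=|I|^{-1/2}\chi_I\cdot g$. The variables $a$ and $d_I$ are independent standard normals under $\varphi$. Since $a_{I'},a_{I''}=(a_I\pm d_I)/\sqrt2$,
\[
|I'|^{-1/2}\big(\He_3(a_{I'})+\He_3(a_{I''})\big)=|I|^{-1/2}\big(\He_3(a_I)+3a_I\He_2(d_I)\big).
\]
Also $\cD(a_Id_I\chi_I/|I|)=|I|^{-1/2}a_I\He_2(d_I)$. Summing over $I$, we get
\[
\sum_k\He_3(g_k)=L^{-1/2}\He_3(a)+\cD V^{(1)},\qquad V^{(1)}=3\sum_{|I|\ge2}\frac{a_Id_I}{|I|}\chi_I .
\]
For $j<k$ and the unit vectors $e_j,e_k$, we have $\cD(\He_2(g_k)(e_j-e_k))=g_j\He_2(g_k)-\He_3(g_k)$. Put $\bar\kappa=\frac16\kappa_0+\frac12\sum_{l\ge1}\kappa_l$ and
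\begin{align*}
\psi_k(y)&=-\tfrac12\He_2(y)\sum_{l\ge k}\kappa_l+\tfrac12w_ky-U_0\one_{\{k=1\}},\\
V^{(0)}&=\bar\kappa V^{(1)}+\frac12\sum_{j<k}\kappa_{k-j}\He_2(g_k)(e_j-e_k)+\sum_k\psi_k(g_k)\Big(e_k-\frac{\boldsymbol1}L\Big).
\end{align*}
The identities above yield
\[
f-\cD V^{(0)}=L^{-1/2}\Big(\bar\kappa\He_3(a)+a\sum_k\psi_k(g_k)\Big)-L^{-1}\sum_k\psi_k'(g_k).
\]
The coefficients of $\psi_k$ are $O(\rho^k(1+\omega))$, so $\|f-\cD V^{(0)}\|^2\le C(1+\omega^2)/L$.

Let $y_m=\sum_{k\le m}V^{(0)}_k$, so that $y_0=y_L=0$. The contribution of $V^{(1)}$ to $|y_m|$ is at most $C\sum_{I\ni m}|a_Id_I|$. Iterating $|a_{I'}|,|a_{I''}|\le(|a_I|+|d_I|)/\sqrt2$ gives $\sum_{I\ni m}a_I^2\le C(a^2+\sum_{I\ni m}d_I^2)$. Since $\sum_ll|\kappa_l|<\infty$, it follows that
\[
|y_m|\le C\Big(1+\omega^2+\max_kg_k^2+a^2+\sum_{I\ni m}d_I^2\Big).
\]
The last two terms form a chi-squared variable with $1+\log_2L$ degrees of freedom. So, for every $r$, there is $C_r$ such that, with $K=C_r\log L$, the open set $O=\{\max_m|y_m|<K\}$ has Gaussian measure at least $1-L^{-r}$.

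Let $\tau$ be smooth and compactly supported with $\tau(y)=y$ on $[-1,1]$, and set $V_k=K\tau(y_k/K)-K\tau(y_{k-1}/K)$. The bounds on partial sums and derivatives hold by construction. The function $\cD V-\cD V^{(0)}$ vanishes on $O$. Its norm in $L^4(\varphi)$ is at most $L^{C_0}$ with $C_0$ independent of $K$, because $\tau$ is Lipschitz. Taking $r=4C_0+2$, Cauchy--Schwarz gives $\|\cD V-\cD V^{(0)}\|^2\le1/L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
Start from a large $n_0$. Let $L_b$ be the largest power of two not exceeding $(\log n_b)^{2/3}$, and $n_{b+1}=n_b+L_b$. By Lemmas~\ref{lem:apriori}(b) and~\ref{lem:states}, the pair $(\bZ(n_b),L_b+L_{b+1})$ is admissible for large $b$, and
\begin{equation}\label{sumpsi}
\sum_bL_b\Psi_c(H(n_b))<\infty\quad\text{almost surely.}
\end{equation}

Condition on $\cG_b=\cF_{n_b}$ and use the notation of Section~\ref{sec:llt} for block $b$. If $(\bZ(n_b),L_b)$ is admissible and $\omega(n_b)^2\le A\log\log n_b$, take $V$ from Lemma~\ref{lem:field}; this is possible because $\log\log n_b\le C\log L_b$. Otherwise, take $V=0$. Define
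\[
X'_{n_b+m}=X_{n_b+m}-\sum_{k\le m}V_k(\mathsf g),\qquad 0\le m\le L_b .
\]
Then $X'=X$ at the block boundaries, and $|X'_n-H(n)|\le C\log\log n$. The scaled increments of $X'$ are $\Phi(\mathsf g)$, where $\Phi(g)=g-\eps V(g)$.

We have $\eps|V|\le1$, and the first two derivatives of $V$ are at most $x^{o(1)}$ on the ball of radius $R$. By the contraction principle, every $g'$ with $|g'|\le R-1$ has exactly one preimage $g$, which lies in that ball. Moreover, $|g-g'|\le x^{-1/2+o(1)}$ and
\[
\frac{\varphi(g)}{\det\Phi'(g)}=\varphi(g')\big(1-\eps\cD V(g')+O(x^{-0.9})\big).
\]
Points mapped outside the ball of radius $R-1$ have $|g|>R-2$. Hence the law of $\Phi(\mathsf g)$ has the expansion $f_B+f-\cD V$, with radius $R-1$. For the blocks with $V=0$, we use $\|f\|^2\le C(L+\omega^2)$, which follows from the orthogonality of Hermite polynomials. By \eqref{hell}, the block laws of $X'$ satisfy, for large $b$,
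\[
\hd^2(\mu_b,\nu_b)\le\frac{C\log L_b}{L_bH(n_b)}+\frac{\log^4n_b}{n_b}\one_{\{\omega(n_b)^2>A\log\log n_b\}}+CL_b\Psi_c(H(n_b)).
\]
By Lemma~\ref{lem:apriori}(a), the sum of the first terms has expectation at most $C\sum_n\log\log n/(n(\log n)^{4/3})<\infty$. The other terms are summable by Lemma~\ref{lem:states}(c) and \eqref{sumpsi}. Lemma~\ref{lem:couple}, applied to $X'$, proves the first assertion.

Now suppose that all $\kappa_l$ vanish. We apply Lemma~\ref{lem:couple} to $X$ itself, with the smaller filtration $\cG_b=\cF_{n_{b-1}}\vee\sigma(X_n:n\le n_b)$. Condition on $\cF_{n_{b-1}}$, and apply Proposition~\ref{prop:llt} to blocks $b-1$ and $b$ together. Write $g=(g',g'')$ accordingly. In these coordinates, $\mu=\mu'\otimes\mu_b$ and $\nu=\nu'\otimes\nu_b$, where $\mu',\nu'$ are the laws of $g'$.

Let $f_1(g')$ collect the terms of $f$ with $k\le L_{b-1}$, so that $\|f-f_1\|\le C\omega\rho^{L_{b-1}}$. Put $\pi=(1+\eps f_1)\one_{\{|g'|\le R\}}\nu'$. Then $\pi\otimes\nu_b$ has the expansion $f_B+f_1$. Since $\hd(\mu',\pi)\le\hd(\mu,\pi\otimes\nu_b)$, the triangle inequality and \eqref{hell} give
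\begin{align*}
\hE[\hd^2(\mu_b,\nu_b)\mid\cF_{n_{b-1}}]&=\hd^2(\mu,\mu'\otimes\nu_b)\le4\hd^2(\mu,\pi\otimes\nu_b)\\
&\le\frac{C\omega(n_{b-1})^2\rho^{2L_{b-1}}}{H(n_{b-1})}+CL_{b-1}\Psi_c(H(n_{b-1})).
\end{align*}
This is almost surely summable, because $\rho^{2L_b}$ decays faster than every power of $\log n_b$. As $\hd^2(\mu_b,\nu_b)$ is nonnegative and $\cF_{n_b}$-measurable, it is summable as well. Lemma~\ref{lem:couple} and $|X_n-H(n)|\le3h_0$ finish the proof.
\end{proof}

\section{Optimality of the iterated logarithm}\label{sec:low}

\begin{proposition}[Lower bound]\label{prop:low}
Assume \eqref{M}, and that $\kappa_0,\dots,\kappa_{d-1}$ are not all zero. Then there is $c>0$ such that every coupling has $\limsup_n|H(n)-B(n)|/\log\log n\ge c$ almost surely.
\end{proposition}

We use a statistic that takes different values on $X$ and $B$ but changes little under small perturbations of the path. Take $L=d$, and let $\Gamma$ and $\Gamma_B$ be the homogeneous cubic parts of $f$ and $f_B$. By assumption, $\Gamma\ne0$, so we can fix a unit vector $\theta$ with $\Gamma(\theta)>0$. For a large integer $m$, put
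\[
t=\big(\tfrac12\log\log m\big)^{1/2},\qquad \Theta(g)=e^{t\theta\cdot g-t^2/2}.
\]
All sums in this section run over the multiples $n$ of $d$ in $(\sqrt m,m]$. Let
\[
g_n^X=\frac{(X_{n+k}-X_{n+k-1})_{k\in[d]}}{\sqrt{H(n)}},\qquad g_n^B=\frac{(B(n+k)-B(n+k-1))_{k\in[d]}}{\sqrt{B(n)}},
\]
and put $\Lambda_H=\sum(nH(n))^{-1/2}$ and $\Lambda_B=\sum(nB(n))^{-1/2}$. Each statement of the next lemma concerns only one of the two processes, so it holds in every coupling.

\begin{lemma}\label{lem:stat}
As $m\to\infty$, $(\log m)/\Lambda_B$ is bounded in probability, and
\begin{align}
\sum n^{-1/2}(\Theta(g_n^X)-1)&=t^3(\Gamma_B(\theta)+\Gamma(\theta))\Lambda_H+O_{\PP}(t^2\log m),\label{s1}\\
\sum n^{-1/2}(\Theta(g_n^B)-1)&=t^3\Gamma_B(\theta)\Lambda_B+O_{\PP}(t^2\log m),\label{s2}\\
\sum(nB(n))^{-1/2}\Theta(g_n^B)&=(1+o_{\PP}(1))\Lambda_B .\label{s3}
\end{align}
\end{lemma}
\begin{proof}
H\"older's inequality gives $\sum1/n\le\Lambda_B^{2/3}(\sum B(n)/n^2)^{1/3}$. The last sum has expectation $O(\log m)$, which proves the first claim.

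Let $J_n$ be the event that $(\bZ(n),d)$ is admissible and $x=H(n)\ge\sqrt n$. Put $\Theta_n=\Theta(g_n^X)\one_{\{|g_n^X|\le R\}}\one_{J_n}$. By Proposition~\ref{prop:llt}, Lemma~\ref{lem:states} and the conditional Borel--Cantelli lemma, both indicators equal $1$ for all large $n$.

The function $\Theta\varphi$ is the normal density with mean $t\theta$, under which $\He_r(g_k)$ has mean $(t\theta_k)^r$. On $J_n$, we have $e^{tR}=x^{o(1)}$ and $\Psi_c(x)\le Cx^{-3/4}$. Proposition~\ref{prop:llt} therefore gives, on $J_n$,
\begin{align*}
\hE[\Theta_n\mid\cF_n]&=1+H(n)^{-1/2}\big(t^3(\Gamma_B(\theta)+\Gamma(\theta))+O(t^2\omega(n)+t)\big),\\
\hE[\Theta_n^2\mid\cF_n]&\le Ce^{t^2}=C\sqrt{\log m}.
\end{align*}
So the martingale $\sum n^{-1/2}(\Theta_n-\hE[\Theta_n\mid\cF_n])$ has variance $O((\log m)^{3/2})$. By Lemma~\ref{lem:apriori}(a), $\hE[(1+\omega(n))H(n)^{-1/2}]\le Cn^{-1/2}$. Together, these estimates prove \eqref{s1}.

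The same argument for $\nu$, with $x=X_0=B(n)$, proves \eqref{s2}. In \eqref{s3}, after the same truncation, the conditional means of $\Theta(g_n^B)$ are $1+o(1)$ uniformly, and the martingale part has variance at most $C\sqrt{\log m}\sum n^{-3/2}\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Take any coupling, and add independent variables $U_n$. Suppose that, for some $c_0>0$, the event
\[
\Omega_0=\Big\{\limsup_n|H(n)-B(n)|/\log\log n<c_0\Big\}
\]
has positive probability. On $\Omega_0$, we have $\Lambda_H/\Lambda_B\to1$. For large $m$, also $|X_k-B(k)|\le3c_0t^2$ whenever $\sqrt m<k\le m+d$. With \eqref{bes}, this gives $|g_n^X-g_n^B|\le7\sqrt d\,c_0t^2B(n)^{-1/2}$, and hence
\[
|\Theta(g_n^X)-\Theta(g_n^B)|\le8\sqrt d\,c_0t^3B(n)^{-1/2}\Theta(g_n^B).
\]
Subtract \eqref{s2} from \eqref{s1}, use \eqref{s3}, and divide by $t^3\Lambda_B$. Since $t\to\infty$ and $(\log m)/\Lambda_B$ is bounded in probability, we obtain $\Gamma(\theta)\le8\sqrt d\,c_0+o_{\PP}(1)$ on $\Omega_0$. Thus $c_0\ge\Gamma(\theta)/(8\sqrt d)$, and we may take this constant as $c$.
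\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
For $k\le t<k+1$,
\[
|\bZ(k)-B(t)\bv|\le|\bZ^\perp(k)|+|\bv|\big(|H(k)-B(k)|+|B(k)-B(t)|\big),
\]
and the last term is $O(\sqrt{k\log k\log\log k})$ by \eqref{bes}. The coupling in (a) is now provided by Proposition~\ref{prop:poly} and Lemma~\ref{lem:apriori}(c). The couplings in (b) and (c) come from Proposition~\ref{prop:up}. For these, Lemma~\ref{lem:states}(b) and \eqref{bes} give $|\bZ^\perp(k)|=\omega(k)\sqrt{H(k)}=O(\sqrt{k\log k\log\log k})$. The converse statements are Proposition~\ref{prop:nec} for (a) and (b), and Proposition~\ref{prop:low} for (c).
\end{proof}

\end{document}
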